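\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\F{\mathbf F_p}
\def\Fb{\overline{\mathbf F}_p}
\def\Z{\mathbf Z}
\def\kk{\mathbf k}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Spec{\operatorname{Spec}}

\begin{document}
\title{The Artin-Schreier DGA and the full \'etale fundamental group of an $\F$-scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and convention}
\subsection{Introduction}
For a profinite group $G$, let $C(G,\F)$ be the Hopf algebra of locally constant functions on $G$, and let $G^{(p)}$ be its maximal pro-$p$ quotient. Our starting point is a result of T.~Terasoma \cite[Theorem 4.1, Corollary 4.4]{T}.

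\begin{theorem}\label{old}
Let $X$ be an irreducible separated $\F$-scheme of finite type, $A$ its Artin-Schreier DGA augmented by a rational point $x$, and $B(A)$ the reduced bar complex. Then $H^0(B(A))$ is isomorphic to $C(\pi_1(X,\bar x)^{(p)},\F)$ as a coalgebra, and its finite dimensional comodules are the unipotent $\F$-local systems.
\end{theorem}

Like Chen's theorem on iterated integrals, this result detects only unipotent local systems. Indeed, the quasi-isomorphism class of $A$ depends only on the $p$-completion of the \'etale homotopy type. However, Katz's equivalence \cite[4.1.1]{K} between local systems and unit root F-crystals needs no unipotence. We enlarge $B(A)$ by certain infinite series, and show that the resulting complex $B^\times(A)$ computes the whole \'etale fundamental group.

The affine case shows the idea. For $X=\Spec R$, the DGA is the complex $R\to R$, $a\mapsto a^p-a$. The degree zero part of $B(A)$ is spanned by the entries of the series
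$$1+[\theta]+[\theta|\theta]+[\theta|\theta|\theta]+\cdots,$$
where $\theta$ is a strictly triangular matrix over $R$. In $B^\times(A)$ we allow every matrix $\theta$ for which $1+\theta$ is invertible. For $R=\F$ this replaces $C(\Z_p,\F)$ by $C(\widehat\Z,\F)$. Allowing all matrices would give the finite dual of a polynomial ring $\F[g]$, which is too large.

Write $\widehat X$ for the profinite \'etale homotopy type of $X$, $X_p^\wedge$ for its $p$-completion, and $\Omega$ for the based loop space.

\begin{theorem}\label{main}
Let $X$ be a connected, quasi-compact and separated $\F$-scheme, $\bar x$ a geometric point, and $A$ the Artin-Schreier DGA based at $\bar x$ (Section \ref{sheaf}). The homotopy shuffle product makes $B^\times(A)$ a DG bialgebra containing $B(A)$, and the following hold.
\begin{enumerate}
\item There is an isomorphism of Hopf algebras
$$H^0(B^\times(A))\simeq C(\pi_1(X,\bar x),\F).$$
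Thus $\pi_1(X,\bar x)$ is the group of algebra homomorphisms from $H^0(B^\times(A))$ to $\F$, and the finite dimensional comodules are all the $\F$-local systems.
\item In all degrees there are compatible isomorphisms of graded Hopf algebras
$$H^*(B^\times(A))\simeq H^*(\Omega\widehat X,\F),\qquad H^*(B(A))\simeq H^*(\Omega X^\wedge_p,\F).$$
\item If $A_W$ is the Witt vector version of $A$ for the perfection of $X$, then $H^*(B^\times(A_W)/p^n)\simeq H^*(\Omega\widehat X,\Z/p^n)$ as graded rings for every $n\ge1$.
\end{enumerate}
\end{theorem}

The scheme need not be noetherian or irreducible, and it need not have a rational point. We also prove three complements.
\begin{itemize}
\item The homotopy shuffle product is homotopy commutative for every strict cosimplicial graded commutative DGA (Theorem \ref{comm}). This is \cite[Conjecture 5.8]{T}.
\item For the augmentation at a rational point, the Hopf algebra is that of the inner form of $\pi_1$ given by the Frobenius element (Theorem \ref{rational}). For this augmentation, the multiplicativity asserted in \cite[Theorem 5.7]{T} therefore needs a correction.
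\item The higher homotopy prime to $p$ is not visible in $H^*(B^\times(A))$. For irreducible $X$, the bar complexes of an affine covering nevertheless recover all of $\widehat X$ (Section \ref{primeto}).
\end{itemize}
Our isomorphisms are on cohomology. We do not construct an $E_\infty$-structure on $B^\times(A)$.

Analogues of Theorem \ref{old} are known for simplicial cochains over a principal ideal domain \cite{G} and, with the product, for cochains of pro-$p$ groups \cite{PQ}. Mondal and Reinecke \cite{MR} recover $p$-adic \'etale homotopy groups from the unipotent homotopy type. These results concern unipotent completions. The statement on $B(A)$ in (2) is of the same kind, a form of the Eilenberg-Moore theorem. What is new in Theorem \ref{main} is the part concerning $B^\times$.

We use several ideas from elsewhere. The cofree bar construction is due to Anel and Joyal \cite{AJ} and to Guan and Lazarev \cite{GL}. Our invertibility condition is modelled on the inversion of edges in the cobar construction of a simplicial set \cite{HT}. The passage from twisted complexes to sheaves follows the pattern of \cite{CHL}, and derived forms of Katz's equivalence are in \cite{EK}. For DG coalgebras attached to fibre functors, see \cite{P}.

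Sections \ref{bar} and \ref{product} construct $B^\times$ and its product. Since $B^\times$ is not invariant under quasi-isomorphisms, we compare its comodules directly with sheaves in Section \ref{AS}. Section \ref{witt} treats Witt vectors. The facts on loop spaces are in Section \ref{app}.

\subsection{Convention}
Complexes are cohomological, and $\pm$ denotes a Koszul sign. Local systems have finite stalks, on which $\pi_1$ acts from the left. For $\Lambda=\Z/p^n$, let $\cD(X,\Lambda)$ be the full subcategory of $D^b(X_{\text{\'et}},\Lambda)$ of complexes whose cohomology sheaves are local systems. We put $\Phi(L)=H^*(L_{\bar x})$.

Let $I$ be a finite ordered set. Its non-empty subsets are called faces, and those with one or two elements are vertices or edges. A strict cosimplicial algebra $R$ is a covariant functor $J\mapsto R_J$ from faces to commutative algebras, the zero ring being allowed. Its \v Cech complex is the DGA $\check C(I,R)=\bigoplus_JR_J$, with $R_J$ in degree $\#J-1$ and
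$$(da)_{j_0\dots j_n}=\sum_k(-1)^ka_{j_0\dots\widehat{j_k}\dots j_n},\qquad
(ab)_{j_0\dots j_n}=\sum_ka_{j_0\dots j_k}b_{j_k\dots j_n}.$$

\section{Bar complex and invertible connections}\label{bar}
\subsection{The extended bar complex}
Let $(A,\epsilon)$ be an augmented DGA over a field $\kk$, and put $\bar A=\ker\epsilon$.

\begin{definition}
Let $V$ be a finite dimensional graded vector space.
\begin{enumerate}
\item A \emph{connection} on $V$ is an element $\theta\in\bar A\otimes\End V$ of degree one. No integrability is assumed. Its \emph{transport} is the series
$$T_\theta=\sum_{n\ge0}[\theta|\cdots|\theta]\in\prod_{n\ge0}\bar A[1]^{\otimes n}\otimes\End V.$$
For homogeneous $\lambda\in V^*$ and $v\in V$, we call $c_{\lambda,v}=\lambda(T_\theta v)$ a \emph{coefficient}.
\item A \emph{twisted complex} is a pair $(V,\omega)$, where $\omega\in A\otimes\End V$ has degree one and $d\omega+\omega^2=0$. We write $\omega=\delta+\theta$, where $\delta=\epsilon(\omega)$ is a differential on $V$ and $\theta$ is a connection.
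\end{enumerate}
\end{definition}

Twisted complexes form a DG category with shifts and cones, in which
$$\Hom_A(V,V')=A\otimes\Hom(V,V'),\qquad Df=df+\omega'f-(-1)^{\deg f}f\omega.$$
We write $A\otimes V$ for the complex $\Hom_A(\kk,V)$.

We recall the following from \cite[\S5.3]{AJ} and, in dual form, \cite[\S2]{GL}. The coefficients of all connections span the cofree coalgebra $\check B(A)$ on $\bar A[1]$. Its coproduct is deconcatenation, so for a basis $(v_i)$ of $V$ we have
\begin{equation}\label{cop}
\Delta c_{\lambda,v}=\sum_i\pm c_{\lambda,v_i}\otimes c_{v_i^*,v}.
\end{equation}
The bar differential makes $\check B(A)$ a DG coalgebra. We choose its signs so that the projection $\tau$ to $\bar A$ satisfies $d\tau+\tau^2=0$. The finite dimensional graded comodules are the connections, and the finite dimensional DG comodules are the twisted complexes. The finite series form $B(A)$. Its finite dimensional graded comodules are the iterated extensions of connections with $\theta=0$.

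\subsection{The invertible bar complex}
Now let $A=\check C(I,R)$. For an edge $\{u<v\}$, the \emph{edge matrix} of a connection is
$$g_{uv}=1+\theta_{uv}\in R_{uv}\otimes\End^0V.$$
A twisted complex has a complex $E_v=(R_v\otimes V,\omega_v)$ at each vertex, and $g_{uv}$ is a chain map from $E_v$ to $E_u$ over $R_{uv}$.

\begin{definition}
A connection or twisted complex is \emph{invertible} if all its edge matrices are invertible. We let $B^\times(A)\subset\check B(A)$ be the span of the coefficients of invertible connections.
\end{definition}

\begin{lemma}\label{sub}
The space $B^\times(A)$ is a DG subcoalgebra containing $B(A)$. Its finite dimensional graded comodules are the invertible connections, and its finite dimensional DG comodules are the invertible twisted complexes.
\end{lemma}
\begin{proof}
Taking determinants of block triangular matrices, we see that invertible connections are closed under shifts, subobjects, quotients and extensions. By \eqref{cop}, $B^\times(A)$ is a subcoalgebra, and it contains $B(A)$. A finite dimensional comodule over it embeds in a finite sum of shifts of $B^\times(A)$. It is therefore a subquotient of an invertible connection, hence invertible.

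Put $\kappa=d\theta+\theta^2$. The bar differential sends $T_\theta$ to the concatenation $\pm T_\theta[\kappa]T_\theta$. Up to signs, this is the upper right block of the transport of $\left(\begin{smallmatrix}\theta&\kappa\\0&\theta\end{smallmatrix}\right)$, an extension of a shift of $V$ by $V$. Hence $B^\times(A)$ is stable under $d$.
\end{proof}

Let $C$ be $B^\times(A)$ or $B(A)$, with counit $e$. If $C'\subset C$ is a finite dimensional graded subcomodule, then $C'+dC'$ is a DG subcomodule. Thus $C$ is the filtered union of its finite dimensional DG subcomodules $C_\alpha$, and $c=c_{e,c}$ for $c\in C_\alpha$.

\begin{proposition}\label{key}
For every finite dimensional DG $C$-comodule $V$, the map
$$\varinjlim_\alpha\Hom_A(V,C_\alpha)\to V^*,\qquad f\mapsto e\circ\epsilon(f),$$
is a quasi-isomorphism. It sends the comodule map $v\mapsto c_{\lambda,v}$ to $\lambda$.
\end{proposition}
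\begin{proof}
The source is $E=\Hom(V,C)\oplus(\bar A\otimes\Hom(V,C))$. The second summand is a subcomplex. The component of $D$ from the first summand to the second is
$$\partial f=\theta_Cf-(-1)^{\deg f}f\theta_V.$$
The kernel $K$ of $\partial$ consists of the comodule maps. It is a subcomplex of $E$ which maps isomorphically to $V^*$. It suffices to show that $\partial$ is surjective, for then $E/K$ is a shifted cone of an isomorphism.

Let $\xi\in\bar A\otimes\Hom(V,C_\alpha)$ be homogeneous. After shifting $V$, we may assume that $\xi$ has degree one. The connection $\left(\begin{smallmatrix}\theta_{C_\alpha}&\xi\\0&\theta_V\end{smallmatrix}\right)$ on $C_\alpha\oplus V$ is an extension of $V$ by $C_\alpha$, so it is a graded $C$-comodule. Since $C$ is an injective graded comodule, the inclusion of $C_\alpha$ extends to a comodule map $C_\alpha\oplus V\to C$. Its restriction $f$ to $V$ satisfies $\partial f=\xi$.
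\end{proof}

\section{Homotopy shuffle product}\label{product}
\subsection{Natural operations}
Let $N(J)$ be the simplicial chain complex of the face $J$. Let $\cE(n)$ be the complex of maps $N(J)\to N(J)^{\otimes n}$ that are natural in $J$. Each term of $N$ is a sum of representable functors, and $N^{\otimes n}\to\kk$ is a quasi-isomorphism. Hence $\cE(n)$ has the cohomology of the simplex $I$:
\begin{equation}\label{acyc}
H^i(\cE(n))=0\qquad(i\ne0).
\end{equation}
Up to the usual change of signs, $A=\check C(I,R)$ is the complex of natural maps $N\to R$. So the operad $\cE$ acts on $A$. This remains true if the $R_J$ are graded commutative DGA's.

The brace operations are the elements of $\cE(m+1)$ given by
$$h^{1,m}(a;b_1,\dots,b_m)_J=\sum\pm a_{J'}(b_1)_{J_1}\cdots(b_m)_{J_m}.$$
Here $J_1,\dots,J_m$ are intervals of $J$ with at least two elements, $\max J_k\le\min J_{k+1}$, and $J'$ is $J$ with the interiors of the $J_k$ removed. Let $h^{1,0}$ and $h^{0,1}$ be the identity, and let all other $h^{l,m}$ be zero. Baues \cite{Bau} showed that $h=\sum h^{l,m}$ is a twisting cochain:
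\begin{equation}\label{tw}
dh+h^2=0\quad\text{in }\Hom(B(A)\otimes B(A),A).
\end{equation}
He also showed that the associated coalgebra map $\mu:B(A)\otimes B(A)\to B(A)$ is an associative product. For the signs see \cite{BF,Fr}. These are identities in $\cE$, so they hold for every $R$, and without restricting the arguments to $\bar A$.

Separating the terms in which $J_m$ contains the last vertex of $I$ gives the recursion of \cite[\S5.2]{T}, up to sign conventions. Thus $\mu$ is Terasoma's homotopy shuffle product.

An augmentation of $A$ sends exactly one of the orthogonal idempotents $1\in R_v$ to $1$. It therefore factors through that $R_v$. On a vertex, every operation is a multiple of the product. Hence $\cE(n)$ preserves $\bar A$ for $n\ge1$.

\subsection{The product on the invertible bar complex}
\begin{proposition}\label{tensor}
Let $R$ be a strict cosimplicial algebra, and let $V,V'$ be twisted complexes over $A=\check C(I,R)$.
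\begin{enumerate}
\item There is a twisted complex $V*V'$ on $V\otimes V'$, with vertex complexes $E_v\otimes E'_v$ and edge matrices $g_{uv}\otimes g'_{uv}$.
\item There is a chain map $(A\otimes V)\otimes(A\otimes V')\to A\otimes(V*V')$, natural in $R$, which is the multiplication on each vertex.
\item The product $\mu$ extends to $B^\times(A)$ and makes it a DG bialgebra. The coefficients of $V$, $V'$ and $V*V'$ satisfy
\begin{equation}\label{prod}
c_{\lambda,v}\,c_{\lambda',v'}=\pm c_{\lambda\otimes\lambda',v\otimes v'}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Since $h^{1,m}=0$ for $m\ge\#I$, we may put
$$\phi(a)=\sum_{m\ge0}h^{1,m}([a]\otimes[\omega'|\cdots|\omega'])\in A\otimes\End V'.$$
Consider the components of \eqref{tw} whose first tensor factor has length one or two. They say that $\phi:A\to\Hom_A(V',V')$ is a chain map and is multiplicative. Hence $\phi(\omega)+\omega'$ satisfies the Maurer-Cartan equation, and we let it define $V*V'$.

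The map $\phi$ does not change vertex components, and $\phi(a)=a$ for $a\in A^0$. For $a\in A^1$ we have $\phi(a)_{uv}=a_{uv}g'_{uv}$. The sign here is forced by $\phi(db)=Db$ for $b\in A^0$. This gives (1).

The map in (2) is $y\otimes y'\mapsto\phi(y)y'$. It is a chain map because it is the composition of $y'\in\Hom_A(\kk,V')$ with $\phi(y)\in\Hom_A(V',V*V')$.

The part of length $n$ of a product depends only on the parts of length at most $n\cdot\#I$ of the factors. So $\mu$ and its identities extend to infinite series. The coalgebra map defined by $h$ sends $T_\theta\otimes T_{\theta'}$ to the transport of $h(T_\theta\otimes T_{\theta'})$, which is the connection of $V*V'$. This is \eqref{prod}. Every element of $B^\times(A)$ is a sum of coefficients of invertible twisted complexes, so $B^\times(A)$ is closed under $\mu$ by (1).
\end{proof}

\subsection{Homotopy commutativity}
For the cochains of a simplicial set, the next result is due to Kadeishvili \cite{Ka} and Fresse \cite{F}. The usual acyclicity argument proves it in the form conjectured in \cite{T}.

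\begin{theorem}\label{comm}
Let $R$ be a strict cosimplicial graded commutative DGA, and let $A=\check C(I,R)$ have any augmentation. If $\sigma$ switches the two factors of $B(A)\otimes B(A)$, then $\mu$ and $\mu\sigma$ are chain homotopic. In particular, $H^*(B(A))$ is graded commutative.
\end{theorem}
\begin{proof}
The formulas for the convolution product and differential make
$$\mathcal U=\kk\oplus\prod_{l+m\ge1}\cE(l+m)[-l-m]$$
a DGA, which maps to $\Hom(B(A)\otimes B(A),A)$. It is complete for the filtration by the length $l+m$. Both $h$ and $h'=h\sigma$ are Maurer-Cartan elements of $\mathcal U$, and they agree in length one.

We construct $u\in\mathcal U$ of degree zero, equal to $1$ modulo length two, such that $o=du+h'u-uh$ vanishes. Start with $u=1$, and suppose that $o$ vanishes in lengths less than $n$, where $n\ge2$. Since $do+h'o+oh=0$, the components of $o$ of length $n$ are cocycles of degree $1-n$ in $\cE(n)$. By \eqref{acyc} they are coboundaries. We can therefore remove them by changing $u$ in length $n$. In the limit $o=0$.

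Now $\left(\begin{smallmatrix}h'&u\\0&h\end{smallmatrix}\right)$, with the second basis vector shifted, is a Maurer-Cartan element. Its constant part is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and the diagonal entries of its transport are $\mu\sigma$ and $\mu$. The remaining entry
$$H=\sum\pm[h'|\cdots|h'|u-1|h|\cdots|h]$$
therefore satisfies $dH+Hd=\pm(\mu-\mu\sigma)$. This sum is finite on each element of $B(A)\otimes B(A)$.
\end{proof}

The proof uses only \eqref{tw} and the fact that the $h^{l,m}$ lie in $\cE$. It is thus independent of sign conventions.

\section{Invertible bar complex of the Artin-Schreier DGA}\label{AS}
\subsection{Twisted complexes and local systems}\label{sheaf}
Let $X$ be as in Theorem \ref{main}, and let $X_1,\dots,X_r$ be an affine open covering. Put
$$I'=\{1^+<1^-<\dots<r^+<r^-\}.$$
For a face $J\subset I'$, let $X_J$ be the intersection of the $X_i$ with $i^+\in J$ or $i^-\in J$. It is affine. Call $J$ \emph{pure} if all its signs agree, and \emph{mixed} otherwise. For an $X$-scheme $U$, put
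$$R_J(U)=\begin{cases}\cO(U\times_XX_J)&\text{if $J$ is pure,}\\ \cO(U\times_XX_J)\times\cO(U\times_XX_J)&\text{if $J$ is mixed.}\end{cases}$$
The transition maps are restrictions. In passing from a pure face to a mixed one, we compose with $f\mapsto(f,f)$ for the sign $+$ and with $f\mapsto(f,f^p)$ for the sign $-$. Let $\cA'(U)=\check C(I',R(U))$. Then $A'=\cA'(X)$ is the model of the Artin-Schreier DGA on which the product is defined in \cite[\S5.3]{T}.

To record the base point, we add a last vertex: $I=I'\cup\{*\}$. Let $R_*(U)$ be the ring of locally constant $\F$-valued functions on $U_{\bar x}=U\times_X\bar x$, and put $R_{J\cup*}(U)=R_J(U_{\bar x})$. We define
$$\cA(U)=\check C(I,R(U)),\qquad A=\cA(X),\qquad \epsilon:A\to R_*(X)=\F.$$
Both $\cA$ and $\cA'$ are sheaves of DGA's on $X_{\text{\'et}}$. Their terms are finite sums of direct images of the $\cO_{X_J}$ and of sheaves on $\bar x$. So these terms have no higher cohomology on $X$.

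For a twisted complex $V$ over $A$, let $S(V)$ be the complex of sheaves $\cA\otimes V$ with differential $d+\omega$.

\begin{proposition}\label{local}
The map $\F\to\cA$ is a quasi-isomorphism. Every invertible twisted complex $V$ over $A$ is \'etale locally homotopy equivalent to one of the form $(H,0)$. The same statements hold for $\cA'$.
\end{proposition}
\begin{proof}
Let $\Spec O$ be a strictly local $X$-scheme. It maps into some $X_i$, and we put $s=\{i^+,i^-\}$. Until Step 3, all rings $R_J$ are evaluated on $O$.

\emph{Step 1. Restricting $\cA'(O)\otimes V$ to the faces of $s$ is a quasi-isomorphism.}
For each non-empty $J_0\subset I'\setminus s$, choose $v\in s$ having the same sign as some element of $J_0$. Let $v'$ be the other vertex of $s$. The four faces whose part outside $s$ is $J_0$ form two pairs $\{J,J\cup v\}$, with $J=J_0$ or $J=J_0\cup v'$. The differential never removes a vertex from a face. So the kernel of the restriction has a finite filtration whose graded pieces correspond to these pairs.

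In each pair, $R_J\to R_{J\cup v}$ is an isomorphism. Indeed, $\Spec O$ maps into $X_i$, and adding $v$ does not make a pure face mixed. The component of the differential from $R_J\otimes V$ to $R_{J\cup v}\otimes V$ is $g_{v,\min J}$ if $v<\min J$, and is $\pm1$ otherwise. It is invertible, so every graded piece is acyclic.

\emph{Step 2. The complex on $s$.}
Write $E_\pm$ for the two vertex complexes, and $(a,b)$ for the edge matrix over $R_s=O\times O$. The complex on $s$ is the mapping fibre of
$$E_+\oplus E_-\to E_+\oplus E_+,\qquad(y,z)\mapsto(az-y,\ bz^{(p)}-y),$$
where $z^{(p)}$ is obtained by raising the coordinates of $z$ to the $p$-th power. As $a$ and $b$ are invertible, $z\mapsto az-bz^{(p)}$ is a finite \'etale covering of affine space in each degree. It is thus surjective on $O$-points. Its kernel $L$ satisfies $O\otimes_{\F}L\simeq E_-$ by \cite[4.1.1]{K}. Hence the complex on $s$ is quasi-isomorphic to its subcomplex $L$. For $V=\F$ we conclude that $\F\to\cA'(O)$ is a quasi-isomorphism.

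\emph{Step 3. The faces containing $*$ form an acyclic subcomplex of $S(V)$.}
This subcomplex has the form $\bar x_*K$. Let $\bar V$ be the restriction of $V$ to $\cA'(\bar x)$. Up to signs, the $g_{v*}$ and the $\omega_{J\cup*}$ with $\#J\ge2$ are the components of a closed morphism $\gamma:(V,\delta)\to\bar V$ of degree zero. The complex $K$ is the mapping fibre of
$$(V,\delta)\to\cA'(\bar x)\otimes(V,\delta)\xrightarrow{\ \gamma\ }\cA'(\bar x)\otimes\bar V.$$
The first arrow is a quasi-isomorphism by Steps 1 and 2 for $\bar x$. The second is an isomorphism, because the $g_{v*}$ are invertible and the ideal of positive \v Cech degree is nilpotent. So $K$ is acyclic. In particular, $\F\to\cA$ is a quasi-isomorphism.

\emph{Step 4. The homotopy equivalence.}
Let $O$ be a strict henselization of $X$, so that $\cA(O)$ is a stalk of $\cA$. By Steps 1--3, the cohomology of $\cA(O)\otimes V$ is $H=H^*(L)$. A choice of representing cocycles is a closed morphism $f:(H,0)\to V$ over $\cA(O)$. By Step 2, its vertex component $f_{i^-}:O\otimes H\to E_-$ is a homotopy equivalence.

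The edge component of $Df=0$ says that $g_{uv}f_v$ is homotopic to $f_u$ over $R_{uv}$. Suppose that $f$ is a homotopy equivalence at one end of an edge, and that $R_{uv}$ is faithfully flat over the ring at the other end. Then the cone of $f$ at the other end is a bounded acyclic complex of free modules, hence contractible. Apply this first to $s$, then to the edges $\{j^+,i^+\}$ and $\{j^-,i^-\}$. Finally apply it to an edge $\{j^+,*\}$ such that $\bar x$ lies in $X_j$. The ring of this edge is obtained from $R_*$ by extending scalars to the field of $\bar x$. We find that the cone of $f$ is contractible at every vertex.

Let $t$ be the sum of these contractions. Then $Dt=1-\nu$, where $\nu$ is closed and has positive \v Cech degree. So $\nu$ is nilpotent, and $t(1-\nu)^{-1}$ contracts the cone of $f$. Thus $f$ is a homotopy equivalence. This involves finitely many elements and equations, so it holds on an \'etale neighbourhood. For $\cA'$ we omit everything concerning $*$.
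\end{proof}

\begin{theorem}\label{RH}
Let $V,V'$ be invertible twisted complexes over $A$, and put $\cD=\cD(X,\F)$.
\begin{enumerate}
\item We have $S(V)\in\cD$ and $H^*\Hom_A(V,V')\simeq\Hom^*_{\cD}(S(V),S(V'))$.
\item Every $\F$-local system is a direct summand of some $S(V)$.
\item The augmentation induces a natural quasi-isomorphism $S(V)_{\bar x}\to(V,\delta)$.
\item There is a quasi-isomorphism $S(V)\otimes S(V')\to S(V*V')$ which induces the identity of $V\otimes V'$ under \textup{(3)}.
\end{enumerate}
Statements \textup{(1)} and \textup{(2)} also hold for $A'$.
\end{theorem}
\begin{proof}
By Proposition \ref{local}, $S(V)$ lies in $\cD$. Consider the natural map
$$\cA\otimes\Hom(V,V')\to R\mathcal Hom(S(V),S(V')).$$
To see that it is a quasi-isomorphism, we may work locally and take $V=(H,0)$. The claim then follows from $\F\simeq\cA$. The source is a bounded complex of sheaves without higher cohomology, so taking $R\Gamma$ gives (1).

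The vertex $*$ gives a homomorphism $\cA_{\bar x}\to\F$ extending $\epsilon$, and hence the map in (3). The same reduction to $(H,0)$ proves (3). The map in (4) comes from Proposition \ref{tensor}(2), and it has the stated effect at $\bar x$. It is a quasi-isomorphism because $X$ is connected and both sides lie in $\cD$.

For (2), let $L$ be a local system of rank $\rho$. On a non-empty $X_i$, the sheaf $\cO\otimes L$ comes from a projective module $M$. Let $P$ be the coordinate ring of a finite \'etale covering of $X_i$ trivializing $L$. Then $M\otimes P\simeq P^\rho$. Since $P$ is faithfully projective, there is a module $Q$ such that $P\otimes Q$ is free of some finite rank $m>0$ \cite[IX.4.6]{Bas}. Hence $M^m\simeq M\otimes P\otimes Q$ is free.

Replacing $L$ by a sum of copies of itself, we may assume that $\cO\otimes L$ is free on every $X_i$. Let $V=L_{\bar x}$, in degree zero. For every vertex $v$, including $*$, there is then an isomorphism $t_v:R_v\otimes V\to R_v\otimes L$ of sheaves of $R_v$-modules. The invertible matrices $g_{uv}=t_u^{-1}t_v$ over $R_{uv}(X)$ satisfy $g_{uv}g_{vw}=g_{uw}$. This is the Maurer-Cartan equation for $\omega=(g_{uv}-1)_{u<v}$. Applying $t_{\min J}$ on each face $J$ gives an isomorphism $S(V)\simeq\cA\otimes L$, and $\cA\otimes L$ is a resolution of $L$.
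\end{proof}

\subsection{Cohomology of the bar complex}
\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
We use the universal systems of Section \ref{app}. Let $C=B^\times(A)$. The complexes $S(C_\alpha)$ form a filtered system in $\cD$, with functionals given by the counit. By Proposition \ref{key} and Theorem \ref{RH}(1),(3), the map
$$\varinjlim_\alpha\Hom^*_{\cD}(L,S(C_\alpha))\to\Phi(L)^*$$
is bijective for $L=S(V)$. By Theorem \ref{RH}(2), these objects generate $\cD$ under shifts, cones and summands. So the system is universal, and Proposition \ref{loop} gives
$$H^*(C)=\varinjlim_\alpha\Phi(S(C_\alpha))\simeq H^*(\Omega\widehat X,\F).$$

Let $\lambda\in V^*$ and $v\in V$ be cocycles. By the last assertion of Proposition \ref{key}, this isomorphism sends the class of $c_{\lambda,v}$ to $c(S(V),\lambda,v)$. Every class is of this form. The isomorphism is multiplicative by \eqref{prod}, Theorem \ref{RH}(4) and Proposition \ref{loop}(1). The cocycle $\sum v_i\otimes v_i^*$ represents the identity of $H^*(V)$. So the isomorphism is comultiplicative by \eqref{cop} and Proposition \ref{loop}(2). Units and counits clearly correspond. In degree zero we obtain (1).

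A finite dimensional DG comodule over $B(A)$ is an iterated extension of complexes with $\theta=0$. Its image under $S$ thus lies in the thick subcategory $\cD_u$ generated by $\F$. The same argument in $\cD_u$ gives the statement on $B(A)$. The two isomorphisms are compatible because both preserve coefficients.
\end{proof}

\subsection{A variant for rational base points}
Let $x\in X(\F)$, and let $\bar x$ be an $\Fb$-valued point over $x$. Let $\varphi_x\in\pi_1(X,\bar x)$ be the element by which the automorphism $F:a\mapsto a^p$ of $\Fb$ acts on stalks. Choose $i$ with $x\in X_i$, and augment $A'$ by evaluation at $x$ on the vertex $i^+$.

\begin{theorem}\label{rational}
There is an isomorphism of graded Hopf algebras
$$H^*(B^\times(A'))\otimes\Fb\simeq H^*(\Omega\widehat X,\F)\otimes\Fb.$$
It identifies $H^0(B^\times(A'))$ with the algebra of locally constant functions $f:\pi_1(X,\bar x)\to\Fb$ such that
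\begin{equation}\label{twist}
f(\gamma)^p=f(\varphi_x\gamma\varphi_x^{-1})\quad\text{for all }\gamma.
\end{equation}
The same holds for $B(A')$, with $X_p^\wedge$ and $\pi_1(X,\bar x)^{(p)}$.
\end{theorem}
\begin{proof}
The augmentation extends to a Galois equivariant homomorphism $\cA'_{\bar x}\to\Fb$. It induces a natural equivariant map $S(V)_{\bar x}\otimes\Fb\to V\otimes\Fb$. This is a quasi-isomorphism by Proposition \ref{local}. Use it in place of Theorem \ref{RH}(3), and tensor all morphism groups of $\cD$ with $\Fb$. The preceding proof then gives the first assertion.

Equivariance identifies $H^*(V)$ with the subspace of $\Phi(S(V))\otimes\Fb$ fixed by $\psi=\varphi_x\otimes F$. So $\psi v=v$ for $v\in H^*(V)$, and $\lambda\psi=F\lambda$ for $\lambda\in H^*(V)^*$. For the coefficient $f(\gamma)=\lambda(\gamma v)$ we get
$$f(\gamma)^p=\lambda(\psi\gamma v)=\lambda(\varphi_x\gamma\varphi_x^{-1}\psi v)=f(\varphi_x\gamma\varphi_x^{-1}).$$
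By Galois descent, the solutions of \eqref{twist} are an $\F$-form of the space of all locally constant functions. This form contains the $\F$-form $H^0(B^\times(A'))$, so the two coincide. The proof for $B(A')$ is the same.
\end{proof}

If $\varphi_x$ is not central in $\pi_1(X,\bar x)^{(p)}$, then $H^0(B(A'))$ has an element with $f^p\ne f$. It is then not isomorphic to any ring of $\F$-valued functions.

\begin{example}[Affine case]
This phenomenon can be checked directly on the two-term DGA of the introduction. Its product is $(a)_0(b)_1=(ab)_1$ and $(b)_1(a)_0=(ba^p)_1$, where subscripts denote degrees. The only higher brace is the multiplication of $R$ on $A^1$. Take $R=\mathbf F_2[t]$ and $x=0$. For letters of degree one we have $[1|t]^2=[1|t^2]$. On the other hand,
$$d[1|(t)_0]=[1|t^2+t]+[t^2],\qquad d[(t)_0]=[t^2+t].$$
So the class $f$ of $[1|t]$ satisfies $f^2=f+[t]$. The class $[t]$ is the non-zero Artin-Schreier character of $y^2+y=t$.
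\end{example}

\subsection{The prime-to-$p$ part}\label{primeto}
Let $X$ be the projective line over $\Fb$. It is simply connected and $H^*(X,\F)=\F$. So the constant sheaf alone is a universal system, and $H^*(B^\times(A))=\F$ as for a point. But $H^2(X,\Z/\ell)\neq0$ for $\ell\ne p$. Thus $H^*(B^\times(A))$ cannot determine $\widehat X$. The missing information is recovered by varying the affine open set.

\begin{corollary}
Suppose that $X$ is irreducible, that the $X_i$ are non-empty, and that $\bar x$ lies over the generic point. For each intersection $U$ of some of the $X_i$, let $A_U$ be the DGA of $(U,\bar x)$ for the covering $\{U\}$. Let $G_U$ be the profinite group of algebra homomorphisms $H^0(B^\times(A_U))\to\F$. Then $\widehat X$ is the homotopy colimit, in profinite spaces, of the \v Cech diagram of the classifying spaces $BG_U$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}(1), $G_U=\pi_1(U,\bar x)$. This identification is natural in $U$ by Proposition \ref{loop}(3). Achinger \cite[Theorem 1.1.1]{Ac} proved that every connected affine $\F$-scheme is a $K(\pi,1)$, so $\widehat U\to BG_U$ is an equivalence. By Zariski descent, $\widehat X$ is the homotopy colimit of the $\widehat U$.
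\end{proof}

\section{Witt vector coefficients}\label{witt}
Perfection does not change the \'etale site, so we assume that $X$ and $\bar x$ are perfect. In the definition of $A$, replace $\cO$ by its Witt vectors, $f^p$ by the Witt vector Frobenius, and the ring $\F$ at $*$ by $\Z_p$. The resulting DGA $A_W$ is flat over $\Z_p$. Its rings $R_J$ are $p$-adically complete, and $A_W/p=A$.

We now take connections on finite free graded $\Z_p$-modules. Let $C=B^\times(A_W)$ be the $\Z_p$-span of the coefficients of invertible connections. It lies in $\check B(A_W\otimes\mathbf Q)$, whose coaction on itself we denote by $\theta_C$.

\begin{lemma}\label{lift}
The module $C$ is a filtered union of invertible twisted complexes $C_\alpha$ over $A_W$. It is a DG algebra, and $C/p\simeq B^\times(A)$.
\end{lemma}
\begin{proof}
For an invertible connection $V$ and $\lambda\in V^*$, let $C'$ be the image of $v\mapsto c_{\lambda,v}$. It is finite free, and $\theta_C(C')\subset\bar A_W\otimes C'$. The Maurer-Cartan equation for $d+\theta_C$ shows that $C'+dC'$ is also stable under $\theta_C$. It further shows that $(C'+dC')/C'$ is a quotient of a shift of $C'$, compatibly with $\theta_C$. So the edge matrices of $C'+dC'$ are surjective, hence invertible. We take for the $C_\alpha$ the finite sums of these modules. The braces are defined over $\Z$, so \eqref{prod} shows that $C$ is closed under products.

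Every invertible connection over $A$ lifts to $A_W$, and the lift is invertible by completeness. So $C\to B^\times(A)$ is surjective. Let $K$ be the intersection of its kernel with $C_\alpha$. Then $K$ contains $pC_\alpha$, and its image in $C_\alpha/p$ is the kernel of a comodule map. By flatness, $K$ is stable under $\theta_C$. Its edge matrices have the same determinants as those of $C_\alpha$. The counit $e$ is divisible by $p$ on $K$, so each homogeneous $c\in K$ equals $p\,c_{e/p,c}\in pC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Put $\Lambda=\Z/p^n$. Define $\cA_n$ as $\cA$, using $W_n\cO$ and $\Lambda$. For an invertible twisted complex $V$ over $A_W$, put $S_n(V)=\cA_n\otimes V$. This is a bounded complex of flat $\Lambda$-modules, and $S_n(V)/p=S(V/p)$. Filtering by powers of $p$, we see that $S_n(V)\in\cD(X,\Lambda)$ and that $S_n(V)_{\bar x}\to V/p^n$ is a quasi-isomorphism.

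Flat $\Lambda$-modules are injective. Hence, for an $\F$-local system $L$,
$$R\Hom_\Lambda(L,S_n(V))\simeq R\Hom_{\F}(L,p^{n-1}S_n(V))\simeq R\Hom_{\F}(L,S(V/p)).$$
This is compatible with the corresponding identification on stalks. By Lemma \ref{lift}, $\varinjlim C_\alpha/p=B^\times(A)$. So Proposition \ref{key} applies to the system $(C_\alpha/p)$, and $(S(C_\alpha/p))$ is universal in $\cD(X,\F)$ as before. The $\F$-local systems generate $\cD(X,\Lambda)$, so $(S_n(C_\alpha))$ is universal in $\cD(X,\Lambda)$. Proposition \ref{loop} now gives $H^*(C/p^n)\simeq H^*(\Omega\widehat X,\Lambda)$.

If $\lambda$ and $v$ are cocycles modulo $p^n$, the class of $c_{\lambda,v}$ again corresponds to $c(S_n(V),\lambda,v)$. Proposition \ref{tensor}(2) gives $S_n(V)\otimes S_n(V')\simeq S_n(V*V')$, compatibly with stalks. So the isomorphism is multiplicative by \eqref{prod} and Proposition \ref{loop}(1).
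\end{proof}

\section{Appendix. Remarks on profinite loop spaces}\label{app}
We recall the following from \cite{AM} and \cite[Appendix E]{L}. The object $\widehat X$ is a cofiltered system of pointed connected spaces $Y_\beta$. Each $Y_\beta$ has finitely many non-zero homotopy groups, all of them finite. There are compatible pointed morphisms $u_\beta$ from the \'etale $\infty$-topos of $X$ to the $\infty$-topos of spaces over $Y_\beta$. They induce isomorphisms
$$\pi_1(X,\bar x)\simeq\varprojlim\pi_1(Y_\beta),\qquad\varinjlim H^*(Y_\beta,L)\simeq H^*(X_{\text{\'et}},L)$$
for every local system $L$. By definition, $H^*(\Omega\widehat X,\Lambda)=\varinjlim H^*(\Omega Y_\beta,\Lambda)$. The same holds for $X_p^\wedge$, with finite $p$-groups, $\pi_1^{(p)}$ and unipotent $\F$-local systems.

Let $\cD$ be $\cD(X,\Lambda)$, or the subcategory $\cD_u$ of $\cD(X,\F)$. Write $M^*=\Hom(M,\Lambda)$. This is an exact functor of $M$.

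\begin{definition}
A \emph{universal system} is a filtered system $(P_\alpha)$ in $\cD$ with compatible functionals $e\in\Phi(P_\alpha)^*$ of degree zero, such that
$$\varinjlim_\alpha\Hom^*_{\cD}(L,P_\alpha)\to\Phi(L)^*,\qquad f\mapsto e\circ\Phi(f),$$
is bijective for every $L\in\cD$. Let $f_\lambda$ correspond to $\lambda\in\Phi(L)^*$. For $v\in\Phi(L)$ we put $c(L,\lambda,v)=\Phi(f_\lambda)v\in\varinjlim\Phi(P_\alpha)$.
\end{definition}

By the five lemma, it is enough to check bijectivity on objects that generate $\cD$ under shifts, cones and summands. By the Yoneda lemma, any two universal systems are canonically isomorphic as ind-objects. So $\varinjlim\Phi(P_\alpha)$ and its elements $c(L,\lambda,v)$ do not depend on the system.

\begin{proposition}\label{loop}
The category $\cD(X,\Lambda)$ has a universal system with $\varinjlim\Phi(P_\alpha)=H^*(\Omega\widehat X,\Lambda)$, and the following hold.
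\begin{enumerate}
\item If $L$ and $L'$ have perfect stalks, then
$$c(L,\lambda,v)\,c(L',\lambda',v')=\pm c(L\otimes^{\mathbf L}L',\lambda\otimes\lambda',v\otimes v').$$
\item If $\Lambda=\F$ and $(v_i)$ is a basis of $\Phi(L)$, then
$$\Delta c(L,\lambda,v)=\sum_i\pm c(L,\lambda,v_i)\otimes c(L,v_i^*,v).$$
\item If $c(L,\lambda,v)$ has degree zero, it is the function $\gamma\mapsto\lambda(\gamma v)$ on $\pi_1(X,\bar x)$.
\end{enumerate}
The same holds for $\cD_u$ and $X_p^\wedge$, compatibly with pull-back along $\widehat X\to X_p^\wedge$.
\end{proposition}
\begin{proof}
Let $\cD(Y_\beta)$ be the category of locally constant complexes of $\Lambda$-modules on $Y_\beta$ with finite total cohomology. The functors $u_\beta^*$ give an equivalence
$$\varinjlim\cD(Y_\beta)\simeq\cD(X,\Lambda).$$
Indeed, every local system comes from some $Y_\beta$. The $\mathcal Ext$ sheaves between local systems are local systems and commute with $u_\beta^*$. So the cohomology comparison above gives full faithfulness on local systems and their shifts. Truncation then gives the equivalence.

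Let $y$ be the base point of $Y=Y_\beta$. The complex $Ry_*\Lambda$ has stalk $C^*(\Omega Y,\Lambda)$, whose cohomology is finite in each degree. Hence its truncations $\tau_{\le m}Ry_*\Lambda$ lie in $\cD(Y)$. For $L\in\cD(Y)$, boundedness and adjunction give
$$\varinjlim_m\Hom^*(L,\tau_{\le m}Ry_*\Lambda)=\Hom^*(L,Ry_*\Lambda)=H^*(L_y)^*.$$
Adjunction also supplies transition maps in $\beta$. So the objects $u_\beta^*\tau_{\le m}Ry_*\Lambda$, indexed by $(\beta,m)$, form a universal system with the stated colimit.

By construction, $c(L,\lambda,v)$ is the image of $v$ under
$$L_y\to C^*(\Omega Y,L_y)\xrightarrow{\ \lambda\ }C^*(\Omega Y,\Lambda),$$
where the first map is transport along loops. Transport is compatible with tensor products and with composition of loops, and in degree zero it is the monodromy. This gives (1), (2) and (3). It is also natural in $Y$. For $\cD_u$ we use the spaces defining $X_p^\wedge$, on which every $\F$-local system is unipotent.
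\end{proof}

\end{document}
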